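\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\A{{\mathcal A}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\UA{{\textstyle\bigcup P\A}}
\newcommand\mintimes{\mathbin{\hat\times}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Euler classes and projective arrangements]
{Euler classes and the cohomology ring of a complex projective arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
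We give a short proof of Schultz's formula for the products in the
integral cohomology of the complement of a complex projective subspace
arrangement. Cohomology classes are represented by families of systems
of linear equations, and they are multiplied by concatenating the
systems.
\end{abstract}

\subjclass[2020]{52C35, 55N45; 55R40}
\keywords{subspace arrangement, projective arrangement, cohomology ring,
Euler class}

\maketitle

\section{Introduction}

Consider a finite set $\A$ of proper linear subspaces of a complex
vector space $V$ of dimension $n+1$. Its \emph{intersection poset} $Q$
consists of the intersections of members of $\A$, including the empty
intersection $V$, and is ordered by inclusion. We are interested in
the complement
\[
 M:=PV\setminus\UA
\]
of the subspaces $PA$, $A\in\A$, in the projective space $PV$. All
homology and cohomology groups have integral coefficients.

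For the complement of $\A$ in $V$ itself, De~Concini and
Procesi~\cite{DP} proved that the rational cohomology ring depends only
on $Q$ and the dimensions of its elements, and Yuzvinsky~\cite{Yu}
found a formula for the product. The integral version is due to
Deligne, Goresky and MacPherson~\cite{DGM} and to de~Longueville and
Schultz~\cite{dLS}. The projective case, which contains the linear and
affine ones, was settled by Schultz~\cite{Sch,Sch2}. We give a simpler
proof of his theorem.

\begin{nota}
We follow the notation of \cite{Sch}. Thus $d(u):=\dim u-1$, so that
$\codim u=n-d(u)$, and $Q_J:=\{u\in Q\colon d(u)\in J\}$ for an
interval~$J$. The order complex of a poset $R$ is written $\Delta R$.
Its simplices are the chains $p_0<\dots<p_r$, and we call $p_r$ the
\emph{top} of such a simplex. For $0\le k\le n$ we abbreviate
\[
 (\Delta_k,\Delta_k'):=(\Delta Q_{[k,n]},\Delta Q_{[k,n)}).
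\]
\end{nota}

Let $D\colon H_i(PV,\UA)\to H^{2n-i}(M)$ be Poincar\'e duality, the
inverse of the cap product with $[PV]$. The intersection product is
defined by $D(a\bullet b)=Da\smile Db$. The groups $H_i(PV,\UA)$ were
computed by Goresky and MacPherson~\cite{GM}. Schultz, adapting a
construction of Ziegler and \v{Z}ivaljevi\'c~\cite{ZZ}, realized their
answer by maps
\[
 h_k\colon H_r(\Delta_k,\Delta_k')\to H_{r+2k}(PV,\UA),
 \qquad 0\le k\le n,
\]
whose sum is an isomorphism (Definition~\ref{def:hk} and
Proposition~\ref{prop:additive}).

\begin{defn}
For $k+l\ge n$, the order preserving map $(u,v)\mapsto u\cap v$ induces
\[
 \wedge\colon(\Delta_k,\Delta_k')\times(\Delta_l,\Delta_l')
 \to(\Delta_{k+l-n},\Delta_{k+l-n}').
\]
For $c\in H_*(\Delta_k,\Delta_k')$ and $c'\in H_*(\Delta_l,\Delta_l')$
we put $c\mintimes c':=\wedge_*(c\times c')$.
\end{defn}

The result to be proved (Theorem~\ref{thm:main}) is
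\begin{equation}\label{eq:main}
 h_k(c)\bullet h_l(c')=
 \begin{cases}
  h_{k+l-n}(c\mintimes c'),&k+l\ge n,\\
  0,&k+l<n.
 \end{cases}
\end{equation}

The proof in \cite{Sch} first obtains the case $k+l\ge n$ up to error
terms from a multiplicative spectral sequence. The case $k+l<n$ is
treated separately. It uses a second copy of the arrangement in general
position, a codimension count for determinantal loci, a map to the
finite space of strata, and an induction over hyperplane sections. A
second such induction then removes the error terms. We know of no other
approach to \eqref{eq:main} in the literature. Among later results on
more general arrangements, the model of Zakharov~\cite{Za} applies to
$M$ but is rational and rests on mixed Hodge theory, while that of
Chen, L\"u and Wu~\cite{CLW} requires a locally geometric poset.

Our proof needs none of these steps. The class $h_k(c)$ is swept out by
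a family of projective $k$-planes parametrized by $\Delta_k$. We
describe each plane by $n-k$ linear equations, so that $Dh_k(c)$ is
obtained from an Euler class. The product of two such classes belongs
to the concatenated system of equations. This system may be dependent,
but that does no harm to its Euler class, and so no general position is
needed. What makes the method work is that the space of \emph{all}
systems of $m$ equations whose solutions lie in a given subspace $u$
retracts to a highly connected Stiefel manifold
(Lemma~\ref{lem:equations}). The concatenated family can therefore be
deformed into the one that describes $h_{k+l-n}$ or, if it has more
than $n$ equations, into one without solutions in $PV$. These are the
two cases of~\eqref{eq:main}.

The formula and the maps $h_k$ are Schultz's, and so is the insight
that the formula depends on a spare dimension which is available over
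$\C$ but not over~$\R$ \cite[\S5]{Sch}. We use no theorem on
arrangements. Section~\ref{sec:additive} constructs the maps $h_k$ and,
for completeness, reproves the additive decomposition.
Section~\ref{sec:slant} recalls standard facts and fixes the signs. The
new argument is in Sections~\ref{sec:euler} and~\ref{sec:main}.

\section{Families of planes and the direct sum decomposition}
\label{sec:additive}

We will use the following form of the carrier lemma
(cf.~\cite[\S10]{Bj}). An $r$-connected space, $r\ge0$, is in
particular non-empty and path connected.

\begin{defn}
Let $R$ be a finite poset and $(E_p)_{p\in R}$ a family of subspaces of
a space $E$ with $E_p\subset E_q$ for $p\le q$. A continuous map
$\Delta R\to E$ is \emph{carried} by this family if it sends every
closed simplex with top $p$ into $E_p$.
\end{defn}

\begin{lem}\label{lem:carrier}
Suppose that $E_p$ is $r$-connected whenever $p$ is the top of an
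$r$-simplex. Then carried maps exist, and any two of them are homotopic
through carried maps.
\end{lem}

\begin{proof}
Construct the map, respectively the homotopy, by induction over the
skeleta. For an $r$-simplex $\sigma$ with top $p$, the part already
constructed sends the $(r-1)$-sphere $\partial\sigma$, respectively the
$r$-sphere $\partial(\sigma\times[0,1])$, into $E_p$. It therefore
extends to a map of the ball into $E_p$.
\end{proof}

Write $\Inj(w,w')$ for the space of injective linear maps $w\to w'$.
Recall that
\begin{equation}\label{eq:stiefel}
 \Inj(\C^a,\C^b)\text{ is $2(b-a)$-connected for $0\le a\le b$.}
\end{equation}
Indeed, choosing the columns one at a time exhibits this space as an
iterated bundle with fibres $\C^b\setminus\C^j\simeq S^{2(b-j)-1}$,
$0\le j<a$.

An $r$-simplex of $\Delta_k$ with top $u$ has $r\le d(u)-k$, and
$\Inj(\C^{k+1},u)$ is $2(d(u)-k)$-connected. Hence
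Lemma~\ref{lem:carrier} permits the following definition and shows that
$h_k$ does not depend on the choice made in it.

\begin{defn}\label{def:hk}
For $0\le k\le n$, choose a map
$F^k\colon\Delta_k\to\Inj(\C^{k+1},V)$, $t\mapsto F^k_t$, carried by
the spaces $\Inj(\C^{k+1},u)$, $u\in Q_{[k,n]}$. Define
\begin{align*}
 f^k\colon\C P^k\times(\Delta_k,\Delta_k')&\to(PV,\UA),\\
 ([z],t)&\mapsto[F^k_t(z)],
\end{align*}
and put $h_k(c):=f^k_*([\C P^k]\times c)$ for
$c\in H_*(\Delta_k,\Delta_k')$.
\end{defn}

The definition in \cite[\S2]{Sch} is the special case in which $F^k$ is
affine on each simplex. Our maps $h_k$ are thus the same as those used
there.

\begin{prop}\label{prop:additive}
For every $i$, the map
\[
 \sum_kh_k\colon\bigoplus_{k=0}^nH_{i-2k}(\Delta_k,\Delta_k')
 \to H_i(PV,\UA)
\]
is an isomorphism.
\end{prop}

\begin{proof}
For a downward closed subset $I\subset Q$ put
\[
 X_I:=\bigcup_{u\in I}Pu,\qquad
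 B_*(I):=\bigoplus_{k=0}^nC_{*-2k}\bigl(\Delta(I\cap Q_{[k,n]})\bigr).
\]
Fix fundamental cycles $o_k$ of the spaces $\C P^k$. Then
$c\mapsto f^k_*(o_k\times c)$ defines a chain map from $B_*(I)$ to the
singular complex of $X_I$, natural in $I$. We show by induction on
$|I|$ that it induces an isomorphism in homology. This is trivial for
$I=\emptyset$.

If $I$ has a greatest element $u$, then $\Delta(I\cap Q_{[k,n]})$ is a
cone for $k\le d(u)$ and empty otherwise. The vertex $u$ of the $k$-th
cone is sent to the class of a projective $k$-plane in $X_I=Pu$, and
these classes form a basis of $H_*(Pu)$.

Otherwise $I$ has distinct maximal elements $u$ and $v$. Put
$J:=I\setminus\{u\}$ and $K:=I\setminus\{v\}$. The sequence
\[
 0\to B_*(J\cap K)\to B_*(J)\oplus B_*(K)\to B_*(I)\to0
\]
is exact. We have $X_J\cup X_K=X_I$, and $X_J\cap X_K=X_{J\cap K}$
because $Q$ is closed under intersection. These spaces are subcomplexes
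of a triangulation of $PV$, so the Mayer--Vietoris sequence and the
five lemma complete the induction.

The proposition follows from the cases $I=Q$ and $I=Q\setminus\{V\}$ by
the five lemma.
\end{proof}

\section{Slant products and duality}
\label{sec:slant}

The material of this section is standard; see \cite[Ch.~6]{Sp} and
\cite[\S11]{MS}. Since sign conventions vary, we check the formulas in
those of \cite[\S3]{Sch}. These amount to the Koszul rule: on
normalized singular chains, with the shuffle cross product,
\[
 (\alpha\times\beta)(a\times b)=(-1)^{|\beta||a|}\alpha(a)\beta(b),
 \qquad
 (\alpha\smile\beta)(a)=\alpha(\beta\frown a).
\]

The slant product
\[
 H^p\bigl((T,T')\times(Y,Y')\bigr)\otimes H_r(T,T')\to H^{p-r}(Y,Y')
\]
is given on chains by $(\omega/c)(b):=\omega(c\times b)$. We use it
only when $T'$ or $Y'$ is empty. It is natural in both pairs, and
\begin{equation}\label{eq:assoc}
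 \omega/(a\times c)=(\omega/a)/c.
\end{equation}
Let $(T,T')$ and $(S,S')$ be pairs of finite complexes, and let
$\omega\in H^*((T,T')\times Y)$ and $\omega'\in H^*((S,S')\times Y)$
have even degrees. Pulling both back to $T\times S\times Y$, we have
\begin{equation}\label{eq:mult}
 (\omega/c)\smile(\omega'/c')=(\omega\smile\omega')/(c\times c').
\end{equation}
Indeed, the two sides are the restrictions to the diagonal of
$Y\times Y$ of $(\omega/c)\times(\omega'/c')$ and, after reordering the
factors, of $(\omega\times\omega')/(c\times c')$. On a chain
$b\times b'$ both of these take the value
$(-1)^{|b||c'|}\omega(c\times b)\,\omega'(c'\times b')$.

Let $\delta\in H^{2n}(PV\times PV,(PV\times PV)\setminus\text{diagonal})$
be the Thom class of the diagonal, normalized by $\delta/[PV]=1$. It
restricts to a class on $(PV,\UA)\times M$, and duality is given by
\begin{equation}\label{eq:duality}
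 Da=\delta/a\qquad\text{for }a\in H_*(PV,\UA).
\end{equation}
To check this, let $W$ be the complement in $PV$ of an open regular
neighbourhood of $\UA$. It is a deformation retract of $M$. Let
$o\in H_{2n}(M,M\setminus W)$ be the orientation class and
$\alpha:=Da$. Then $a$ corresponds to $\alpha\frown o$ under
$H_*(PV,\UA)\cong H_*(PV,PV\setminus W)\cong H_*(M,M\setminus W)$, and
in $H^*(W)$ we have
\[
 \delta/(\alpha\frown o)
 =\bigl(\delta\smile(\alpha\times1)\bigr)/o
 =\bigl(\delta\smile(1\times\alpha)\bigr)/o
 =(\delta/o)\smile\alpha=\alpha.
\]
The second equality holds because the two projections $M\times M\to M$
are homotopic near the diagonal. There is no sign in the third because
$o$ has even degree.

\section{Families of equations and their Euler classes}
\label{sec:euler}

We regard a linear map $V\to\C^m$ as a system of $m$ equations. No
condition is imposed on its rank, and $m$ may exceed $\dim V$.

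\begin{lem}\label{lem:equations}
Let $u\subset V$ be a subspace with $\codim u\le m$. Then
\[
 E_m(u):=\{\phi\in\Hom(V,\C^m)\colon\ker\phi\subset u\}
\]
is $2(m-\codim u)$-connected.
\end{lem}

\begin{proof}
Write $V=u\oplus w$. For $\phi\in E_m(u)$ and $s\in[0,1]$ put
$\phi_s(y+z):=\phi(sy+z)$, where $y\in u$ and $z\in w$. If
$\phi_s(y+z)=0$, then $sy+z\in u$ and hence $z=0$. So
$\phi_s\in E_m(u)$. This is a deformation retraction of $E_m(u)$ onto
the space of maps with kernel exactly $u$. That space is
$\Inj(w,\C^m)$, and \eqref{eq:stiefel} applies.
\end{proof}

Let $L$ be the dual of the tautological line bundle on $PV$. Its Euler
class $x\in H^2(PV)$ is dual to a hyperplane. The fibre of
$L^{\oplus m}$ over a line $\ell\subset V$ is $\Hom(\ell,\C^m)$.

\begin{defn}
Let $(T,T')$ be a pair of finite complexes. A \emph{family of $m$
equations} on $T$ is a continuous map
$\phi\colon T\to\Hom(V,\C^m)$, $t\mapsto\phi_t$. It defines a map
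\[
 T\times PV\to L^{\oplus m},\qquad(t,\ell)\mapsto\phi_t|_\ell,
\]
which avoids the zero section on the open set
$N_\phi:=\{(t,\ell)\colon\ell\not\subset\ker\phi_t\}$. Pulling back the
Thom class of $L^{\oplus m}$ gives the relative Euler class
\[
 \tilde e(\phi)\in H^{2m}(T\times PV,N_\phi).
\]
We call $\phi$ \emph{admissible} on $(T,T')$ if
$P(\ker\phi_t)\subset\UA$ for all $t\in T'$. In that case
$T'\times M\subset N_\phi$, and $\tilde e(\phi)$ restricts to a class
\[
 e(\phi)\in H^{2m}\bigl((T,T')\times M\bigr).
\]
\end{defn}

\begin{lem}\label{lem:euler}
Let $\phi$ be an admissible family on $(T,T')$.
\begin{enumerate}
\item[(a)] The class $e(\phi)$ is natural in $(T,T')$ and invariant
under homotopies through admissible families.
\item[(b)] If every $\phi_t$ is injective, then $e(\phi)=0$.
\item[(c)] If $\psi$ is admissible on $(S,S')$, then the concatenation
$(\phi\oplus\psi)_{(t,s)}:=(\phi_t,\psi_s)$ is admissible on
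$(T,T')\times(S,S')$, and for $c\in H_*(T,T')$, $c'\in H_*(S,S')$
\[
 \bigl(e(\phi)/c\bigr)\smile\bigl(e(\psi)/c'\bigr)
 =e(\phi\oplus\psi)/(c\times c').
\]
\end{enumerate}
\end{lem}

\begin{proof}
The class $e(\phi)$ is the pullback of a fixed class along a map of
pairs from $(T,T')\times M$ to
$(L^{\oplus m},L^{\oplus m}\setminus\text{zero section})$. This
gives~(a). In (b) we have $N_\phi=T\times PV$. In (c) the kernel of
$(\phi_t,\psi_s)$ is $\ker\phi_t\cap\ker\psi_s$, which shows
admissibility. The Thom class of a direct sum is the product of the
Thom classes of the summands. Hence
$e(\phi\oplus\psi)=e(\phi)\smile e(\psi)$, and \eqref{eq:mult} applies.
\end{proof}

We now express $h_k$ in these terms. The spaces $V/\im F^k_t$ form a
complex vector bundle of rank $n-k$ over $\Delta_k$. It is trivial,
since $\Delta_k$ is a cone with apex $V$. A trivialization gives a
family $\phi^k$ of $n-k$ equations on $\Delta_k$ with
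\[
 \ker\phi^k_t=\im F^k_t.
\]
By the choice of $F^k$, the family $\phi^k$ is carried by the spaces
$E_{n-k}(u)$. Every element of $Q$ other than $V$ lies in a member of
$\A$, so $\phi^k$ is admissible on $(\Delta_k,\Delta_k')$.

\begin{prop}\label{prop:hk-euler}
For $c\in H_*(\Delta_k,\Delta_k')$ we have $Dh_k(c)=e(\phi^k)/c$.
\end{prop}

\begin{proof}
Put $m:=n-k$ and $N:=N_{\phi^k}$. The map
\[
 f^k\times\mathrm{id}\colon\C P^k\times\Delta_k\times PV\to PV\times PV
\]
sends $\C P^k\times N$ into the complement of the diagonal. We can
therefore form
\[
 \omega:=\bigl((f^k\times\mathrm{id})^*\delta\bigr)/[\C P^k]
 \in H^{2m}(\Delta_k\times PV,N).
\]
After restricting $\omega$ to $(\Delta_k,\Delta_k')\times M$, we obtain
from \eqref{eq:duality}, naturality and \eqref{eq:assoc}
\[
 Dh_k(c)=\delta/f^k_*([\C P^k]\times c)=\omega/c.
\]
It remains to show that $\omega=\tilde e(\phi^k)$.

Fix $t\in\Delta_k$, put $w:=\im F^k_t$, and consider restriction to the
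fibre over $t$,
\[
 H^{2m}(\Delta_k\times PV,N)\to H^{2m}(PV,PV\setminus Pw)\to H^{2m}(PV).
\]
The first map is an isomorphism, because $(\Delta_k\times PV,N)$ is a
locally trivial bundle of pairs over the contractible complex
$\Delta_k$. The second is injective, because
$PV\setminus Pw\simeq\C P^{m-1}$ (empty if $m=0$) has no cohomology in
odd degrees. The image of $\tilde e(\phi^k)$ is the Euler class $x^m$
of $L^{\oplus m}$. The image of $\omega$ is $\delta/[Pw]$. By
\eqref{eq:duality} for the empty arrangement this is the class dual to
a plane of codimension $m$, which is again $x^m$.
\end{proof}

\section{The main theorem}
\label{sec:main}

\begin{thm}[Schultz]\label{thm:main}
Let $0\le k,l\le n$, $c\in H_*(\Delta Q_{[k,n]},\Delta Q_{[k,n)})$ and
$c'\in H_*(\Delta Q_{[l,n]},\Delta Q_{[l,n)})$. Then
\[
 h_k(c)\bullet h_l(c')=
 \begin{cases}
  h_{k+l-n}(c\mintimes c'),&k+l\ge n,\\
  0,&k+l<n.
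 \end{cases}
\]
Consequently the ring $H^*(M;\Z)$ is determined by $Q$ and $d$.
\end{thm}

\begin{proof}
Put $m:=2n-k-l$, $R:=Q_{[k,n]}\times Q_{[l,n]}$ and
$R':=R\setminus\{(V,V)\}$, so that
\[
 (\Delta R,\Delta R')=(\Delta_k,\Delta_k')\times(\Delta_l,\Delta_l').
\]
We consider families of $m$ equations on $\Delta R$ which are carried
by the spaces $E_m(u\cap v)$, $(u,v)\in R$. They are admissible on
$(\Delta R,\Delta R')$, since $u\cap v\ne V$ for $(u,v)\in R'$. An
$r$-simplex of $\Delta R$ with top $(u,v)$ satisfies
\begin{align*}
 r&\le(d(u)-k)+(d(v)-l)\\
  &=m-\codim u-\codim v\;\le\;m-\codim(u\cap v),
\end{align*}
so $E_m(u\cap v)$ is $r$-connected by Lemma~\ref{lem:equations}. By
Lemmas~\ref{lem:carrier} and~\ref{lem:euler}(a), all carried families
therefore have the same Euler class.

One carried family is $\phi^k\oplus\phi^l$, because on a simplex with
top $(u,v)$ its kernels $\ker\phi^k_t\cap\ker\phi^l_s$ lie in
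$u\cap v$. Proposition~\ref{prop:hk-euler} and Lemma~\ref{lem:euler}(c)
now give
\[
 Dh_k(c)\smile Dh_l(c')
 =e(\phi^k\oplus\phi^l)/(c\times c')=e(\psi)/(c\times c')
\]
for \emph{every} carried family $\psi$.

If $k+l\ge n$, take $\psi:=\phi^{k+l-n}\circ\wedge$. This is a family
of $m$ equations. It is carried, since $\wedge$ sends a simplex with
top $(u,v)$ to one with top $u\cap v$. By naturality and
Proposition~\ref{prop:hk-euler},
\[
 e(\psi)/(c\times c')=e(\phi^{k+l-n})/(c\mintimes c')
 =Dh_{k+l-n}(c\mintimes c').
\]

If $k+l<n$, then $m\ge\dim V$, and we take $\psi$ to be constant with
value an injection $V\to\C^m$. Its kernels are zero, so it is carried,
and $e(\psi)=0$ by Lemma~\ref{lem:euler}(b).

This proves the formula. The last assertion follows from it and
Proposition~\ref{prop:additive}.
\end{proof}

\begin{rem}
For real projective arrangements the formula can fail, even modulo~$2$
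\cite[\S5]{Sch}. The proof above shows where complex scalars matter.
When $m=\codim u>0$, the real analogue of $E_m(u)$ retracts to
$GL_m(\R)$, which is disconnected. The homotopy between two carried
families may then be obstructed already at a vertex.
\end{rem}

\end{document}
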